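\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\nmind}{\mathrel{\downarrow}^{nm}}
\newcommand{\nmdep}{\mathrel{\not\downarrow}^{nm}}
\newcommand{\NM}{\mathcal{N\!M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1.} }
\newcommand{\pfc}[1]{\par\smallskip\noindent{\em Proof of Claim #1.} }
\newcommand{\epfc}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
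\newtheorem{conjecture}[theorem]{Conjecture}
\def\defn{\begin{definition}\upshape}
\def\edefn{\end{definition}}
\title{The nilpotency class of small,\\ $nm$-stable compact $G$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $(H,G)$ is a small, $nm$-stable compact $G$-group and the Cantor normal form of $\NM(H)$ has $k$ terms, then $H$ has an open subgroup which is nilpotent of class at most $k$. In particular, $H$ is abelian-by-finite whenever $\NM(H)=\omega^\alpha n$.

We show that this bound is attained in every countable rank. So the conjecture that small, $nm$-stable compact $G$-groups are abelian-by-finite holds in the ranks $\omega^\alpha n$ and fails in all the others. We obtain the corresponding results for rings as well.
\end{abstract}

\section{Introduction}

Krupi\'nski \cite{kr} developed a counterpart of stability theory for actions of Polish groups, extending Newelski's work on profinite structures. We are interested in what it says about compact groups. We begin with the basic notions.

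\defn
Let a Polish group $G$ act faithfully on a set $X$, with closed point stabilizers. Then $(X,G)$ is called a {\em Polish structure}. It is {\em small} if $G$ has countably many orbits on each $X^n$. It is a {\em compact $G$-group} [{\em compact $G$-ring}] if $X$ is a compact Hausdorff group [ring] and the action is continuous and by automorphisms.
\edefn

We write $G_A$ for the pointwise stabilizer of a finite set $A$, and $o(a/A)$ for the $G_A$-orbit of a finite tuple $a$. An empty $A$ is omitted.

\defn
We write $a\nmind_A B$ if the set $\{g\in G_A: ga\in o(a/AB)\}$ is non-meager in $G_A$. The {\em $\NM$-rank} is the foundation rank of this relation: $\NM(a/A)\geq\alpha+1$ iff $\NM(a/B)\geq\alpha$ for some finite $B\supseteq A$ with $a\nmdep_A B$. Put $\NM(X)=\sup_{x\in X}\NM(x)$. A small Polish structure is {\em $nm$-stable} if $\NM(X)$ is an ordinal.
\edefn

Wagner \cite{wa03} proved that if $(H,G)$ is a small, $nm$-stable compact $G$-group and $G$ is profinite, then $H$ is abelian-by-finite and of finite rank. For Polish $G$, the following is \cite[Conjecture 5.31]{kr}.

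\begin{conjecture}\label{conj}
If $(H,G)$ is a small, $nm$-stable compact $G$-group, then $H$ has an abelian subgroup of finite index.
\end{conjecture}

It was shown in \cite{kr} that such an $H$ is solvable-by-finite. Krupi\'nski and Wagner \cite{kw} proved that it is nilpotent-by-finite, and they confirmed the conjecture when $\NM(H)$ is finite or equal to some $\omega^\alpha$. They also showed that the possible values of $\NM(H)$ are exactly the countable ordinals. Their examples are abelian.

In this paper, we determine the optimal nilpotency class in every rank. An ordinal has a unique Cantor normal form
$$\rho=\omega^{\alpha_k}n_k+\dots+\omega^{\alpha_1}n_1,\qquad \alpha_k>\dots>\alpha_1,\quad 0<n_i<\omega .$$
We call the $\alpha_i$ the {\em exponents} of $\rho$, and we say that $\rho$ {\em has $k$ terms}.

\begin{theorem}\label{A}
Let $(H,G)$ be a small, $nm$-stable compact $G$-group. If $\NM(H)$ has $k$ terms, then $H$ has an open subgroup which is nilpotent of class at most $k$.
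\end{theorem}

\begin{theorem}\label{B}
Let $\rho$ be a countable ordinal with $k\geq1$ terms, and $p>k+1$ a prime. There is a small compact $G$-group $(H,G)$ of exponent $p$ such that $\NM(H)=\rho$ and every subgroup of finite index in $H$ is nilpotent of class exactly $k$.
\end{theorem}

Thus neither the coefficients $n_i$ nor the values of the exponents play any role. In particular, Conjecture \ref{conj} is decided in each rank.

\begin{corollary}
Let $\rho$ be a countable ordinal. All small compact $G$-groups of $\NM$-rank $\rho$ are abelian-by-finite if and only if $\rho=\omega^\alpha n$ for some ordinal $\alpha$ and some $n<\omega$.
\end{corollary}

The situation for rings (associative, not necessarily with $1$) is parallel. Krupi\'nski \cite{kr11} proved that small, $nm$-stable compact $G$-rings are nilpotent-by-finite, and null-by-finite if the rank is finite or equal to some $\omega^\alpha$. He conjectured that they are always null-by-finite \cite[Conjecture 3.6]{kr11}. Our proofs give the following.

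\begin{theorem}\label{C}
Let $\rho$ be a countable ordinal with $k\geq 1$ terms.\\
(i) Every small compact $G$-ring of $\NM$-rank $\rho$ has an open ideal $I$ with $I^{k+1}=0$.\\
(ii) There is a commutative, small compact $G$-ring of $\NM$-rank $\rho$ in which $I^k\ne0$ for every ideal $I$ of finite index.
\end{theorem}

The upper bounds are proved in Section 2. The main obstacle is that Newelski's ascending chain condition for small profinite groups \cite{ne01} fails for compact $G$-groups \cite[Theorem 3.4]{kw}. We show that it holds in a minimal counter-example, because the commutator map forces $G$ to have finite orbits on the characters of the relevant section. Sections 3 and 4 contain the examples. They come from a profinite commutative algebra which is free as an abstract nilpotent algebra and has many continuous automorphisms.

\section{Definitions and facts}

We use imaginaries and the definable closure $dcl$ as in \cite{kr}; a summary can be found in \cite[Section 1]{kw}. The natural sum of ordinals is denoted by $\oplus$. The first fact comes from \cite{kr}.

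\begin{fact}\label{calculus}
In a small Polish structure, the following hold for finite tuples and finite sets of imaginaries.\\
(i) $\nmind$ is invariant, symmetric and transitive. For all $a,A,B$ there is $a'\in o(a/A)$ with $a'\nmind_A B$.\\
(ii) $\NM(a/AB)\leq\NM(a/A)$. Equality holds if $a\nmind_A B$, and the converse is true if $\NM(a/A)<\infty$.\\
(iii) $\NM(a/Ab)+\NM(b/A)\leq\NM(ab/A)\leq\NM(a/Ab)\oplus\NM(b/A)$.
\end{fact}

Until the end of Section 2, $(X,G)$ is a small, $nm$-stable compact $G$-group. By \cite[Propositions 5.7 and 5.12]{kr}, $X$ is locally finite and profinite, with a countable basis.

\begin{lemma}\label{exponents}
If $b\in dcl(a)$, then every exponent of $\NM(b)$ is an exponent of $\NM(a)$.
\end{lemma}
\pf We use Lascar's symmetry lemma (cf.\ \cite[Theorem 5.1.6]{wa00}): for any $c,d,A$ and any ordinal $\gamma$,
$$\NM(c/A)\geq\NM(c/Ad)\oplus\gamma\ \Longrightarrow\ \NM(d/A)\geq\NM(d/Ac)+\gamma .$$
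We recall the usual proof, by induction on $\NM(c/A)$. It is enough to treat $\gamma=\delta+1$. Choose $B\supseteq A$ with $c\nmdep_A B$, $\NM(c/B)\geq\NM(c/Ad)\oplus\delta$ and $B\nmind_{Ac}d$. If $d\nmdep_A B$, induction gives $\NM(d/A)>\NM(d/B)\geq\NM(d/Ac)+\delta$. Otherwise $c\nmdep_{Ad}B$, so $\NM(c/B)\geq\NM(c/Bd)\oplus\gamma$, and induction gives $\NM(d/A)\geq\NM(d/B)\geq\NM(d/Ac)+\gamma$.

Since $\sigma\oplus(\delta+1)\leq\sigma+\omega^\beta$ for all $\sigma$ and all $\delta<\omega^\beta$, it follows that
\begin{equation*}\tag{$*$}
\NM(c)\geq\NM(c/d)+\omega^\beta\iff\NM(d)\geq\NM(d/c)+\omega^\beta .
\end{equation*}

An ordinal $\beta$ is an exponent of $\rho$ iff $\sigma+\omega^\beta\leq\rho<\sigma+\omega^{\beta+1}$ for some $\sigma$. Take such $\beta$ and $\sigma$ for $\rho=\NM(b)$. By the definition of the rank, there is a tuple $e$ with $\NM(b/e)=\sigma$. We can assume that $e\nmind_b a$, so that $\NM(e/a)=\NM(e/b)$. Applying $(*)$ to the pairs $(b,e)$ and $(a,e)$, with $\beta$ and with $\beta+1$, we get $\NM(a/e)+\omega^\beta\leq\NM(a)<\NM(a/e)+\omega^{\beta+1}$.\epf

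We will often name parameters and pass to open subgroups of $G$. The next definition takes care of both operations.

\defn
A subgroup of $G$ is {\em admissible} if it is an open subgroup of $G_A$ for some finite $A\subseteq X$. A {\em section} is a group $P/Q$, where $Q\unlhd P$ are closed subgroups of $X$ invariant under an admissible group. In this paper, a subgroup of a section is called {\em definable} if it is closed and invariant under an admissible group. A map between (products of) sections is {\em definable} if it is continuous and equivariant under an admissible group.
\edefn

Admissible groups are closed under finite intersections. So definable subgroups and maps are closed under the usual operations, including kernels, images and preimages. The rank $\NM(S)$ of a section $S$ is computed in $(X,G')$, for an admissible $G'$ acting on $S$. By Fact \ref{calculus} and \cite[Remark 1.5]{kw}, it does not depend on $G'$. It is preserved by definable isomorphisms. The results of \cite{kr} recalled in \cite[Section 1]{kw} now read as follows.

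\begin{fact}\label{sections}
Let $S$ be a section, $G'$ an admissible group acting on $S$, and $T$ a definable subgroup of $S$.\\
(i) Every open subgroup of $S$ is definable.\\
(ii) $\NM(T)+\NM(S/T)\leq\NM(S)\leq\NM(T)\oplus\NM(S/T)$.\\
(iii) $T$ is open iff $\NM(T)=\NM(S)$. In particular, $S$ is finite iff $\NM(S)=0$.\\
(iv) $G'$ has countably many orbits on $S$. The non-meager ones are exactly those of rank $\NM(S)$.
\end{fact}

By (iv), the fixed points of $G'$ in $S$ form a countable compact group, hence a finite one. A quotient map sends a non-meager orbit to a non-meager orbit, so Lemma \ref{exponents} yields

\begin{corollary}\label{quotients}
If $T$ is a definable normal subgroup of a section $S$, then every exponent of $\NM(S/T)$ is an exponent of $\NM(S)$.
\end{corollary}

We need two more results, namely \cite[Remark 1.6 and Fact 1.7]{kw} and \cite[Theorem 2.2]{kw}.

\begin{fact}\label{restriction}
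If $D\subseteq X^n$ is closed and $G$-invariant, then $(D,G/G_D)$ is a small Polish structure, and the ranks of elements of $D$ are the same there as in $(X,G)$.
\end{fact}

\begin{fact}\label{nilpotent}
$X$ has an open nilpotent subgroup.
\end{fact}

\section{The nilpotency class of small, $\boldsymbol{nm}$-stable compact $\boldsymbol{G}$-groups}

In this section, we prove Theorems \ref{A} and \ref{C}(i). Both follow from Proposition \ref{bilinear} on bi-additive maps. Fix an ordinal $\alpha$. The following notions are modeled on those of Berline and Lascar \cite{bl}.

\defn
A section is {\em negligible} if its rank is less than $\omega^\alpha$. An abelian section $A$ is {\em $\alpha$-connected} if every definable $B\leq A$ with $A/B$ negligible is open. It is {\em $\alpha$-minimal} if it is not negligible, and each of its definable subgroups is negligible or open.
\edefn

By Fact \ref{sections}, negligible sections are closed under definable subgroups, quotients and extensions. Hence $\alpha$-minimal sections are $\alpha$-connected, and $\alpha$-connectedness passes to open subgroups and to quotients. An abelian section of rank $\omega^\alpha$ is $\alpha$-minimal.

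For an abelian section $C$, consider the definable homomorphisms from open subgroups of $C$ to $C$, and identify two of them if they agree on an open subgroup. Let $E(C)$ be the ring of these germs. The next lemma adapts \cite[Lemma 2.7]{kw}, which goes back to \cite{wa03}.

\begin{lemma}\label{germs}
If $C$ is $\alpha$-minimal, then $E(C)$ is a locally finite field.
\end{lemma}
\pf A homomorphism with non-zero germ has negligible kernel, so it maps open subgroups onto open subgroups. Since $C$ is infinite, $E(C)$ is a non-zero ring without zero divisors. By Wedderburn's theorem, it remains to show that any $f_1,\dots,f_n\in E(C)$ lie in a finite subring.

As $C$ is torsion, the Baire category theorem shows that $C[m]:=\{c\in C:mc=0\}$ is open for some $m>0$. This group is an iterated extension of sections which embed definably in the groups $C[p]$, for primes $p\mid m$. So some $P:=C[p]$ is not negligible, and hence open. Represent $f_i$ on an open subgroup of $P$, and extend it by zero on a finite complement. We get definable endomorphisms of $P$. Let $R$ be the ring they generate, and let $G'$ be an admissible group under which they are all equivariant.

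Choose $x\in P$ with $G'x$ non-meager. The set $Rx$ is fixed pointwise by an admissible group, so it is finite. If $r\in R$ and $rx=0$, then $\ker(r)$ contains $G'x$, so it is open. Therefore the image of $R$ in $E(C)$ is finite.\epf

The next argument is the one behind Newelski's chain condition \cite{ne01}.

\begin{lemma}\label{largest}
Let an admissible group $G'$ act on an abelian section $C$. Assume that the $G'$-invariant open subgroups form a basis at $0$. Then $C$ has a largest closed, $G'$-invariant, negligible subgroup.
\end{lemma}
\pf The subgroups in question form a directed family. Let $U$ be its union, and $S$ the closure of $U$. There are countably many $G'$-orbits on $S$, so the closure of some orbit $G'x$ has non-empty interior in $S$. Hence this closure contains an element $u$ of some member $S_1$ of the family. For each invariant open subgroup $O$ we have $u\in G'x+O$, and so $x\in G'u+O$. Thus $x\in S_1$, and $S_1$ contains the closure of $G'x$. So $S_1$ is open in $S$, and $S$ is negligible.\epf

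Call a bi-additive map $\beta:V\times A\to C$ {\em virtually trivial} if it vanishes on $V'\times A'$ for some open subgroups $V'\leq V$ and $A'\leq A$.

\begin{proposition}\label{bilinear}
Let $V,A,C$ be abelian sections such that $A$ is $\alpha$-connected and $\NM(A),\NM(C)<\omega^{\alpha+1}$. Then every definable bi-additive map $\beta:V\times A\to C$ is virtually trivial.
\end{proposition}
\pf Take a counter-example with $\NM(C)$ minimal and, subject to this, with $\NM(A)$ minimal. Let $G_0$ be an admissible group under which $\beta$ is equivariant. Write $\beta_v=\beta(v,\cdot)$, and put
$$V_0=\{v\in V:\ker(\beta_v)\mbox{ is open}\}.$$
This subgroup is the union of the annihilators of the countably many open subgroups of $A$. These annihilators are closed and not open. So $V_0$ is meager, and $V/V_0$ is uncountable.

\claim{1} $A$ and $C$ are $\alpha$-minimal. For $v\notin V_0$, the map $\beta_v$ has negligible kernel and open image.
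\pfc{1} If $\NM(S)<\omega^{\alpha+1}$ and $T\leq S$ is definable and not negligible, then $\NM(S/T)<\NM(S)$ by Fact \ref{sections}(ii).

The group $A$ is infinite and $\alpha$-connected, so it is not negligible. Choose a non-negligible definable $A_1\leq A$ of least rank. It is $\alpha$-minimal. Suppose that it is not open. By minimality of $\NM(A)$, the map $\beta$ vanishes on $V'\times A_1'$ for some open $V'\leq V$ and $A_1'\leq A_1$. For the same reason, the induced map $V'\times A/A_1'\to C$ is virtually trivial. Then so is $\beta$, a contradiction. Hence $\NM(A_1)=\NM(A)$, and $A$ is $\alpha$-minimal.

Suppose that a definable $C_1\leq C$ is neither negligible nor open. By minimality of $\NM(C)$, the induced map to $C/C_1$ is virtually trivial. So $\beta$ maps some product of open subgroups into $C_1$. As $\NM(C_1)<\NM(C)$, this restriction is virtually trivial, a contradiction.

If $v\notin V_0$, then $\ker(\beta_v)$ is negligible. So $\beta_v[A]$ is not negligible, and hence it is open. In particular, $C$ is not negligible.\epfc

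\claim{2} The $G_0$-invariant open subgroups of $C$ form a basis at $0$.
\pfc{2} It is enough to show that each continuous character $\chi$ of $C$ has a finite $G_0$-orbit. Put $R_\chi=\{v\in V:\chi\circ\beta_v\mbox{ is trivial}\}$. Since $\chi$ has finite image and $A$ is compact, $R_\chi$ is an open subgroup. Its index is constant on the orbit of $\chi$. So suppose for a contradiction that there are $n$ and distinct characters $\chi_j$, $j\in\omega$, such that each $R_j:=R_{\chi_j}$ has index at most $n$.

Let $U_0\geq U_1\geq\dots$ be a basis of open subgroups of $V$. Passing to a subsequence, we can assume that for each $l$ the sequence $(R_j+U_l)_j$ is eventually constant. Its final values decrease with $l$ and have index at most $n$. So for large $l$ they are all equal to one open subgroup $R$. It follows that each non-empty open subset of $R$ meets $R_j$ for all large $j$.

For an open subgroup $C'\leq C$, the set $Y(C')=\{v\in V:\beta_v[A]\supseteq C'\}$ is closed, by compactness of $A$. By Claim 1, these countably many sets cover the comeager set $V\setminus V_0$. Hence some $Y(C')$ contains a non-empty open subset of $R$. For large $j$ there is then $v\in R_j\cap Y(C')$, so $\chi_j$ is trivial on $C'$. But only finitely many characters are trivial on $C'$.\epfc

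Fix $u\in V\setminus V_0$. Let $G'\leq G_0$ be an admissible group fixing $u$, and let $S=S(G')$ be the subgroup of $C$ given by Claim 2 and Lemma \ref{largest}. Then $C/S$ is $\alpha$-minimal. Suppose that $G'$ also fixes $v\in V$. The group $\beta_v[\beta_u^{-1}[S]]$ is closed, $G'$-invariant and negligible, so it is contained in $S$. Therefore
$$\beta_u(a)+S\ \longmapsto\ \beta_v(a)+S\qquad(a\in A)$$
is a well-defined, definable homomorphism on an open subgroup of $C/S$. Let $t_v^S\in E(C/S)$ be its germ. It depends additively on $v$. If $v\notin V_0$, the homomorphism has infinite image, so $t_v^S\ne0$.

For each $v\notin V_0$ choose an admissible $G^v\leq G_0$ fixing $u$ and $v$, and put $S_v=S(G^v)$. By Lemma \ref{germs}, $t_v^{S_v}$ has finite multiplicative order. As $V/V_0$ is uncountable, there are $n\geq1$ and $v_0,\dots,v_n\notin V_0$, distinct modulo $V_0$, for which this order is $n$. Put $S=S(G^{v_0}\cap\dots\cap G^{v_n})$. Then $S\supseteq S_{v_i}$, and the projection $C/S_{v_i}\to C/S$ is open and intertwines the two homomorphisms attached to $v_i$. Hence $(t_{v_i}^S)^n=1$ for all $i$. On the other hand, $t^S_{v_i}-t^S_{v_j}=t^S_{v_i-v_j}\ne0$ for $i\ne j$. So $x^n-1$ has $n+1$ roots in the field $E(C/S)$, a contradiction.\epf

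\noindent{\em Proof of Theorem \ref{A}.} Take $X=H$. By Facts \ref{nilpotent} and \ref{sections}, it is enough to show that a nilpotent section $S$ whose rank has at most $k$ terms has an open subgroup of class at most $k$. We use induction on $k$. The case of finite $S$ is trivial. So let $\NM(S)=\omega^\alpha n+\gamma$, with $0<n<\omega$ and $\gamma<\omega^\alpha$.

Choose a definable $N\leq S$ of least rank subject to $\NM(N)\geq\omega^\alpha n$. Suppose that $N'$ is open in $N$, that $N''\unlhd N'$ is definable, and that $N'/N''$ is negligible. Then $\NM(N'')\geq\omega^\alpha n$ by Fact \ref{sections}(ii), so $N''$ is open. Thus the topological abelianization of every open subgroup of $N$ is $\alpha$-connected.

Let $Z_i$ be the terms of the upper central series of $S$. By downward induction on $i$, we find open subgroups $S'\leq S$ and $N'\leq N$ with $[S',N']\leq Z_i$. This is clear when $Z_i=S$. If $[S',N']\leq Z_{i+1}$, the commutator induces a definable bi-additive map from the product of the topological abelianizations of $S'$ and $N'$ to $Z_{i+1}/Z_i$. By Proposition \ref{bilinear}, we can shrink $S'$ and $N'$ so that $[S',N']\leq Z_i$.

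For $i=0$ we get that $Z:=S'\cap N'$ is central in $S'$. It has rank at least $\omega^\alpha n$, so $S'/Z$ is negligible by Fact \ref{sections}(ii). By Corollary \ref{quotients}, $\NM(S'/Z)$ has at most $k-1$ terms. Hence $S'/Z$ has an open subgroup of class at most $k-1$. Its preimage is open in $S$ and has class at most $k$.\epf

\noindent{\em Proof of Theorem \ref{C}(i).} Let $X$ be the additive group of the ring. We argue by the same induction, for sections $S$ which are quotients of subrings by ideals. Recall that in a compact ring of this kind the open ideals form a basis at $0$ \cite[Proposition 5.1.2]{rz}. Choose an additive subgroup $N$ as above, and apply Proposition \ref{bilinear} to the maps $(x,y)\mapsto xy$ and $(x,y)\mapsto yx$ from $S\times N$ to $S$. We get an open ideal $S'$ which annihilates $Z:=S'\cap N$ on both sides. As before, $\NM(S'/Z)$ has at most $k-1$ terms. So $S'/Z$ has an open ideal $J/Z$ with $J^k\subseteq Z$. Then $J^{k+1}=0$, and $J$ contains an open ideal of $S$.\epf

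\section{Lifting homomorphisms of profinite algebras}

This section contains the algebra needed for the examples. Fix $k\geq1$ and a prime $p>k+1$. Put $q=p^2$, and $\bar\mu=\mu^p$ for $\mu\in\FF_q$. We work with commutative algebras. We equip them with a conjugation in order to have the alternating map $v\bar w-w\bar v$, which will later be a Lie bracket.

\defn
An {\em algebra} is a commutative, associative $\FF_q$-algebra without $1$, together with
\begin{itemize}
\item a bigrading $A=\bigoplus A_{a,b}$, where $a,b\geq0$ and $A_{a,b}=0$ unless $1\leq a+b\leq k$,
\item a semilinear ring involution $x\mapsto\bar x$ which maps $A_{a,b}$ onto $A_{b,a}$.
\end{itemize}
Subalgebras, ideals and homomorphisms respect all this structure. A {\em profinite algebra} is the inverse limit of a sequence of finite algebras. Homomorphisms of profinite algebras are continuous, unless they are called abstract.
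\edefn

The part of {\em degree} $i$ is $A_i=\bigoplus_{a+b=i}A_{a,b}$. By $A^2$ we mean the set of finite sums of products $xy$; no closure is taken.

A {\em shape} is a pair $s=(a,b)$ with $a\geq b\geq 0$ and $1\leq a+b\leq k$. If $a>b$, put $A^s=A_{a,b}$ and $\KK_s=\FF_q$. If $a=b$, put $A^s=\{x\in A_{a,a}:\bar x=x\}$ and $\KK_s=\FF_p$; then $A_{a,a}=\FF_q\otimes_{\FF_p}A^s$. Elements of $A^s$ are called {\em homogeneous of shape $s$}. A linear map respecting the bigrading and the involution is the same thing as a family of $\KK_s$-linear maps on the spaces $A^s$.

A finite tuple of homogeneous elements is {\em independent} if, for each $s$, its entries of shape $s$ are $\KK_s$-linearly independent modulo $A^2$. Bases of the spaces $A^s$ modulo $A^2$, for the shapes of degree at most $d$, generate all elements of degree at most $d$.

The {\em free algebra} on a family of homogeneous generators $y$ consists of the polynomials without constant term in the $y$ and $\bar y$, truncated above degree $k$. Here $\bar y=y$ for the shapes $(a,a)$. Let $P_n$ be the free algebra on $u_1,\dots,u_n$ of shape $(1,0)$. The coproduct of $A$ and $B$ is $A\amalg B=A\oplus B\oplus(A\otimes_{\FF_q}B)$, truncated above degree $k$.

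\defn
(i) A finite or profinite algebra $A$ is {\em standard} if it is topologically generated by $A_1$. A surjection of finite algebras is {\em strong} if its kernel, as an algebra in its own right, is standard.\\
(ii) A profinite algebra $M$ is {\em projective} if for every strong $\pi:A\to F$ and every $\varphi:M\to F$ there is $\varphi':M\to A$ with $\pi\varphi'=\varphi$.\\
(iii) A tuple $\zz$ of homogeneous elements of $M$ is {\em flexible} if in (ii) one can always arrange that $\varphi'(\zz)=\zz'$, for any given tuple $\zz'$ in $A$ of the same shapes with $\pi(\zz')=\varphi(\zz)$. It is {\em weakly flexible} if this holds for $F=0$.
\edefn

Our goal is the following.

\begin{proposition}\label{flexible}
In a projective algebra, every independent tuple is flexible.
\end{proposition}

For polynomial rings and their inverse limits, statements of this kind are known as the universality of forms of high strength \cite{kz,bdde}, and the freeness which we deduce on the way corresponds to a theorem of Erman, Sam and Snowden \cite{ess}. Our algebras need not be inverse limits of free ones, so we give a direct proof.

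We start with functions on a cube $\Omega=\{0,1\}^m$, whose coordinates are $x_1,\dots,x_m$. For $\sigma\in\Omega$, let $I_i^\sigma$ be the space of functions $\Omega\to\FF_p$ which are given by polynomials of degree at most $2i$ and vanish at $0$ and at $\sigma$. Put $I_i=I_i^0$. If $K$ is an ideal of a finite algebra $A$, let $A[K,\Omega]$ be the algebra of functions $\Omega\to A$ whose part of degree $i$ is $A_i\oplus(K_i\otimes_{\FF_p}I_i)$.

\begin{lemma}\label{cube}
(i) If $K$ is standard, then so is $\{f\in A[K,\Omega]:f(0)=f(\sigma)=0\}$, for each $\sigma\in\Omega$.\\
(ii) Given $A$, $K$ and $n$, the following holds for all large $m$. For any $f_1,\dots,f_n\in A[K,\Omega]$ there is $\sigma\ne0$ with $f_j(\sigma)=f_j(0)$ for all $j$.
\end{lemma}
\pf (i) The algebra in question is $\bigoplus_iK_i\otimes I_i^\sigma$. So it is enough to show that $I_i^\sigma$ equals the span $W$ of the products of $i$ elements of $I_1^\sigma$. Let $y_l$ be the one of $x_l$ and $1-x_l$ which vanishes at $\sigma$. The functions $x_j$ and $y_l$ are idempotent, and $x_jy_l\in I_1^\sigma$. Hence $\prod_{j\in S}x_j\prod_{l\in S'}y_l\in W$ whenever $1\leq|S|,|S'|\leq i$. For disjoint $S$ and $S'$, the leading term of this product is $\pm\prod_{j\in S\cup S'}x_j$. Thus every element of $I_i^\sigma$ is congruent modulo $W$ to a linear form vanishing at $\sigma$. Such a form is a combination of the functions $x_j=x_jy_j$ with $\sigma_j=0$ and $x_j-x_l=x_jy_l-x_ly_j$ with $\sigma_j=\sigma_l=1$. These lie in $W$.

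(ii) We need a common zero $\sigma\neq0$ of $n\dim_{\FF_p}K$ functions from $I_k$. Substitute $x_j=t_j^{p-1}$, with $t_j\in\FF_p$. If $m>2k(p-1)n\dim_{\FF_p}K$, the number of variables exceeds the sum of the degrees. By Chevalley's theorem, there is a common zero other than $0$.\epf

The next lemma joins two homomorphisms into one, without changing their values on a given finite set.

\begin{lemma}\label{join}
Let $\pi:A\to F$ be strong, with kernel $K$, and let $B$ be finite and standard. Let $\varrho:Q\to A\times B$ be a surjection of finite algebras which is bijective in degree $1$, and use it to regard $K_1$ and $B_1$ as subspaces of $Q_1$. Assume that $J:=\ker(\varrho)$ is spanned by products of elements of $K_1\cup B_1$ having at least one factor from each.

Let $M$ be projective, $\varphi:M\to A$ and $\psi:M\to B$ homomorphisms, and $Y\subseteq M$ finite. Then there is $\theta:M\to Q$ such that, writing $\varrho\theta=(\varphi',\psi')$, we have $\pi\varphi'=\pi\varphi$, and $(\varphi',\psi')$ agrees with $(\varphi,\psi)$ on $Y$.
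\end{lemma}
\pf Choose $\Omega$ so that Lemma \ref{cube}(ii) holds with $n=|Y|$ for both $A[K,\Omega]$ and $B[B,\Omega]$. Put $\Omega'=\Omega\setminus\{0\}$. For large $N$ there is an array $(\sigma_{\mu\nu},\tau_{\mu\nu})_{\mu,\nu\leq N}$ in $\Omega'\times\Omega'$ with the following property: for all sequences $(\sigma_\mu)$ and $(\tau_\nu)$ in $\Omega'$, there are $\mu,\nu$ with $(\sigma_{\mu\nu},\tau_{\mu\nu})=(\sigma_\mu,\tau_\nu)$. Indeed, a random array fails with probability at most $|\Omega'|^{2N}(1-|\Omega'|^{-2})^{N^2}$, which tends to $0$.

Let $D$ be the algebra of all
$$\big((f_\mu),(g_\nu),(w_{\mu\nu})\big)\in A[K,\Omega]^N\times B[B,\Omega]^N\times Q^{N\times N}$$
such that $f_1(0)=\dots=f_N(0)$, $g_1(0)=\dots=g_N(0)$, and
$$\varrho(w_{\mu\nu})=\big(f_\mu(\sigma_{\mu\nu}),g_\nu(\tau_{\mu\nu})\big)\quad\mbox{for all }\mu,\nu.$$
The map $D\to A\times B$ given by $(f_1(0),g_1(0))$ is onto. We check that its kernel $D'$ is standard.

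Forgetting the $w_{\mu\nu}$ maps $D'$ onto an algebra which is standard by Lemma \ref{cube}(i), and the kernel of this map is $J^{N\times N}$. Fix $\mu,\nu$. As $\sigma_{\mu\nu}\ne0$, for each $e\in K_1$ there is $\hat e\in D'_1$ such that $f_\mu(\sigma_{\mu\nu})=e$ and all the other $f$'s and all the $g$'s vanish. Its array $w$ is supported in row $\mu$, and $w_{\mu\nu}=e$. In the same way, each $e\in B_1$ gives $\hat e\in D'_1$ with all the $f$'s zero, with array supported in column $\nu$, and with $w_{\mu\nu}=e$. A product involving elements of both kinds vanishes in every coordinate except $w_{\mu\nu}$. By assumption, such products span the copy of $J$ in that coordinate. So $D'$ is standard.

Hence $(\varphi,\psi)$ lifts to a homomorphism $M\to D$. For each $\mu$ choose $\sigma_\mu\in\Omega'$ such that $f_\mu(\sigma_\mu)=f_\mu(0)$ holds for the images of all elements of $Y$. Choose $\tau_\nu$ likewise. Take $\mu,\nu$ with $(\sigma_{\mu\nu},\tau_{\mu\nu})=(\sigma_\mu,\tau_\nu)$, and let $\theta$ be the coordinate $w_{\mu\nu}$ of the lift. It has the required values on $Y$. Finally, $\pi\varphi'=\pi\varphi$, since $f_\mu$ is constant modulo $K$.\epf

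\begin{lemma}\label{weak}
In a projective algebra $M$, every weakly flexible tuple is flexible.
\end{lemma}
\pf Let $\zz=(z_r)$ be weakly flexible, where $z_r$ has shape $s_r$ and degree $d_r$. Let $\pi:A\to F$ be strong, with kernel $K$. By projectivity, the given map to $F$ has the form $\pi\varphi$ with $\varphi:M\to A$. Let $(z_r')$ be the prescribed values.

Choose an $\FF_p$-basis $(e_{r,h})_h$ of $K^{s_r}$. For each pair $(r,h)$ take $d_r$ new variables, fixed by the involution, and let $m_{r,h}$ be their product. Let $t=(t_1,\dots,t_l)$ list all these variables. Define a finite algebra $Q$ by letting $Q_i$ consist of the polynomials in $t$ of degree at most $i$ which have constant term in $A_i$ and all other coefficients in $K_i$. Let $B_i$ consist of the forms in $t$ of degree $i$ with coefficients in $K_i$.

Taking the constant term and the part of degree $i$ of an element of $Q_i$ defines a surjective homomorphism $\varrho:Q\to A\times B$. In degree $i$, its kernel is spanned by the products of elements of $K_i$ with monomials of degrees $1,\dots,i-1$. Since $K$ is standard, the assumptions of Lemma \ref{join} hold.

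By weak flexibility, there is $\psi:M\to B$ with $\psi(z_r)=\sum_he_{r,h}m_{r,h}$. Let $\theta$ be given by Lemma \ref{join}, with $Y$ the set of entries of $\zz$. Then
$$\theta(z_r)-z_r'=\sum_he_{r,h}f_{r,h}(t),$$
where $f_{r,h}\in\FF_p[t]$ is $m_{r,h}$ plus terms of lower degree. The polynomial $\prod_{r,h}(1-f_{r,h}^{p-1})$ is $\pm(t_1\cdots t_l)^{p-1}$ plus terms of lower degree. Monomials of degree less than $l(p-1)$ sum to zero over $\FF_p^l$, so the sum of this polynomial over $\FF_p^l$ is $\pm1$. Hence the $f_{r,h}$ have a common zero in $\FF_p^l$. The composition of $\theta$ with evaluation at this zero lifts $\pi\varphi$ and maps each $z_r$ to $z_r'$.\epf

\begin{lemma}\label{points}
For every finite standard algebra $F$ there is a strong surjection $F'\to F$ such that the homomorphisms $F'\to P_1$ separate the elements of $F'$.
\end{lemma}
\pf Write $F=P_n/\mathfrak a$ with $\mathfrak a_1=0$. Identify each $(P_n)_{a,b}$ with a space of functions on $\FF_q^n$, where the $u_j$ are the coordinates and $\bar u_j=u_j^p$. This is faithful, since $a,b<p$.

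Choose finitely many homogeneous elements which, together with their conjugates, span $\mathfrak a$. For each such $r$, of shape $(a,b)$, take new variables $\varepsilon_2,\dots,\varepsilon_{a+b}$ ranging over $\FF_q^\times$, and put
$$\kappa_{r,1}=r\cdot(\varepsilon_2\cdots\varepsilon_a\bar\varepsilon_{a+1}\cdots\bar\varepsilon_{a+b})^{-1},\qquad \kappa_{r,h}=\varepsilon_h\quad(2\leq h\leq a+b).$$
Thus $\kappa_{r,1}\cdots\kappa_{r,a}\bar\kappa_{r,a+1}\cdots\bar\kappa_{r,a+b}=r$. Let $x$ range over $\Omega'=\{0,1\}^{k+1}\setminus\{0\}$. We consider $\FF_q$-valued functions of $(u,\varepsilon,x)$. Let $U$ be the span of the $u_j$. Let $W$ be the span of the functions $u_jx_l$ and $\kappa_{r,h}\,g(x)$, where $g$ is arbitrary.

Let $F'_{c,d}$ be spanned by the products of $c$ functions from $U+W$ and $d$ conjugates of such functions, and let $F'$ be the external direct sum of these spaces, for $1\leq c+d\leq k$. Each point $y$ of the domain gives a homomorphism $F'\to P_1$, which sends $f\in F'_{c,d}$ to $f(y)u_1^c\bar u_1^d$. These homomorphisms separate elements. The subalgebra generated by $U$ is $P_n$. Let $K$ be the subalgebra generated by $W$. It is standard, so it is enough to show that $K$ is an ideal and that $P_n\cap K=\mathfrak a$.

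Write $1=\sum_lx_lg_l$ on $\Omega'$, with $\FF_p$-valued $g_l$. For $v\in U$ we have
$$v\cdot u_jx_l=(vx_l)(u_jx_l),\qquad v\cdot\kappa_{r,h}g=\sum_l(vx_l)(\kappa_{r,h}gg_l).$$
These identities remain true when the second factor of every product is conjugated. So $K$ is an ideal, and $F'=P_n+K$. Clearly $\mathfrak a\subseteq K$.

Let $E$ be the linear operator which first averages over all the $\varepsilon$'s and then applies $g\mapsto-\sum_{x\in\Omega'}(-1)^{|x|}g(x)$, where $|x|$ is the number of $1$'s in $x$. It fixes the functions of $u$. So it remains to show that $E$ maps $K_{c,d}$ into $\mathfrak a_{c,d}$. Consider a product of $c$ spanning functions of $W$ and $d$ conjugates of such functions. If no $\kappa$ occurs, it is a function of $u$ times a product of between $1$ and $k$ of the $x_l$, and $E$ kills it.

Suppose that some $\kappa$ occurs. Fix $r$, of shape $(a,b)$, and let $\mu_h$ and $\nu_h$ count the occurrences of $\kappa_{r,h}$ and $\bar\kappa_{r,h}$. The exponent of $\varepsilon_h$ is
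$$(\mu_h-\mu_1)+p(\nu_h-\nu_1)\ \mbox{ if }h\leq a,\qquad(\mu_h-\nu_1)+p(\nu_h-\mu_1)\ \mbox{ if }h>a.$$
The differences in brackets have absolute value at most $k<p-1$. So the exponent is divisible by $q-1$ only if both of them vanish. Hence the average is zero unless, for every $r$, the factors $\kappa_{r,h}$ and $\bar\kappa_{r,h}$ can be grouped into $\mu_1$ copies of $r$ and $\nu_1$ copies of $\bar r$. In that case $E$ maps the product into $\mathfrak a_{c,d}$.\epf

\begin{lemma}\label{standard case}
Proposition \ref{flexible} holds for standard projective algebras $M$.
\end{lemma}
\pf We use induction on the largest degree $d$ of an entry and, for fixed $d$, on the number of entries of degree $d$. The empty tuple is flexible by projectivity. Write the tuple as $(\xx,z)$, where $z$ has degree $d$ and shape $s=(a,b)$. By Lemma \ref{weak}, it is enough to show weak flexibility. Fix a finite standard algebra $T$.

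\claim{1} There is $\gamma\in\KK_s^\times$ such that for every finite $Y\subseteq\bigoplus_{i<d}M_i$, some homomorphism $M\to P_1$ kills $Y$ and $\xx$ and maps $z$ to $\gamma u_1^a\bar u_1^b$.
\pfc{1} Since $\KK_s$ is finite, we may allow $\gamma$ to depend on $Y$. Adding elements of degree less than $d$, extend $\xx$ to an independent tuple $\yy$ which generates a subalgebra containing $Y$. By induction, $\yy$ is flexible. The ideal generated by $\yy$ is compact, and by independence it does not contain $z$. So $M$ has a finite quotient $F$ in which $\yy$ vanishes and $z$ does not. Take $F'\to F$ from Lemma \ref{points}, and lift $M\to F$ to $F'$ so that $\yy$ goes to $0$. The image of $z$ is non-zero, and it survives under some homomorphism $F'\to P_1$.\epfc

\claim{2} For every $\varphi:M\to T$ and $\ell\in T_{1,0}$ there is $\varphi':M\to T$ with $\varphi'(\xx)=\varphi(\xx)$ and $\varphi'(z)=\varphi(z)+\gamma\ell^a\bar\ell^b$.
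\pfc{2} Write $M=\varprojlim F_n$, with surjective projections $\pi_n$. Let $\Theta_n$ be the set of tuples $\theta(\xx,z)$, where $\theta:M\to T\amalg F_n$ satisfies $\theta(e)\equiv\varphi(e)+\pi_n(e)$ modulo $T\otimes F_n$ for each entry $e$ of $(\xx,z)$. By Lemma \ref{join}, applied with $A=T$, $F=0$ and $B=F_n$, the finite sets $\Theta_n$ are non-empty. They form an inverse system. A point of its limit is a tuple in $T\amalg M$ with entries
$$\tilde e=\varphi(e)+e+\sum_jt_{e,j}\otimes y_{e,j}.$$
The sums are finite, because $T$ is finite, and we can take all the $y_{e,j}$ of degree less than $d$.

Apply Claim 1 to the set of all $y_{e,j}$, and compose with $u_1\mapsto\ell$. We get $\psi:M\to T$ such that $(id,\psi):T\amalg M\to T$ maps $\tilde\xx$ to $\varphi(\xx)$ and $\tilde z$ to $\varphi(z)+\gamma\ell^a\bar\ell^b$. This map factors through some $T\amalg F_n$. The image of $(\tilde\xx,\tilde z)$ there is $\theta(\xx,z)$ for some $\theta:M\to T\amalg F_n$. The composition $M\to T\amalg F_n\to T$ is as required.\epfc

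\claim{3} The elements $\ell^a\bar\ell^b$, $\ell\in T_{1,0}$, generate the additive group $T^s$.
\pfc{3} Let $(\ell_j)$ be a basis of $T_{1,0}$. The polynomial $(\sum\mu_j\ell_j)^a(\sum\mu_j^p\bar\ell_j)^b$ has degree less than $q$ in each $\mu_j$. Since $a,b<p$, its coefficients are non-zero scalar multiples of all the monomials of bidegree $(a,b)$ in the $\ell_j$ and $\bar\ell_j$. So its values span $T_{a,b}$ over $\FF_q$. This proves the claim if $a=b$. If $a>b$, let $\mu$ generate $\FF_q^\times$. The additive group in question is stable under multiplication by $(\mu\bar\mu)^b\mu^{a-b}$. This scalar is not in $\FF_p$, as $0<a-b<p+1$. So the group is an $\FF_q$-subspace.\epfc

By induction, $\xx$ can be given arbitrary values in $T$. By Claims 2 and 3, the value of $z$ can then be changed to any element of $T^s$.\epf

\begin{lemma}\label{hull}
Every standard profinite algebra $N$ is a quotient of a standard projective algebra $\widetilde N$ such that every homomorphism from a projective algebra to $N$ lifts to $\widetilde N$.
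\end{lemma}
\pf Construct an inverse sequence $N=N^{(0)}\leftarrow N^{(1)}\leftarrow\cdots$ in which $N^{(j+1)}=N^{(j)}\times_FA$, for some homomorphism $N^{(j)}\to F$ and some strong $A\to F$. Up to isomorphism, each $N^{(j)}$ has only countably many such lifting problems. So we can arrange that each of them is treated at some later stage. Let $\widetilde N$ be the limit. It is standard, since every $N^{(j)}$ is. It is projective, since a homomorphism from it to a finite algebra factors through some $N^{(j)}$. A homomorphism from a projective algebra to $N$ lifts step by step.\epf

\noindent{\em Proof of Proposition \ref{flexible}.} By Lemma \ref{hull}, there is a standard projective algebra $P$ which maps onto $\prod_nP_n$. We need two of its properties.

First, as an abstract algebra, $P$ is free on any union of bases of the spaces $P^s$ modulo $P^2$. Indeed, a free algebra on finitely many homogeneous generators embeds in some $P_n$: send the generators to monomials of the right shapes in disjoint sets of variables. So, by Lemma \ref{standard case}, independent tuples in $P$ satisfy no relations.

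Second, $P^s$ has infinite dimension modulo $P^2$, for each shape $s$. Suppose not, and let $d$ be the degree of $s$. By the Baire category theorem and compactness, there is $e$ such that $P^s$ is covered by finitely many translates of the set of those of its elements which are sums of $e$ products. Projecting to $P_n$, we get $|P_n^s|\leq q^{O(n^{d-1})}$. But the dimension of $P_n^s$ has order $n^d$.

Now let $M=\varprojlim F_n$ be projective, and let $\zz$ be independent in $M$. For each $n$, choose homogeneous generators $y_1,\dots,y_l$ of $F_n$ and an independent tuple $(w_1,\dots,w_l)$ in $P$ of the same shapes. Let $F_n^+$ be the quotient of $F_n\amalg P$ by the ideal generated by the $y_j-w_j$. This ideal is compact, and $F_n^+$ is an image of $P$. So $F_n^+$ is a standard profinite algebra. By freeness, there is an abstract homomorphism $P\to F_n$ with $w_j\mapsto y_j$. It induces an abstract left inverse of $F_n\to F_n^+$.

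Consider $\iota:M\to N:=\prod_nF_n^+$. If $\iota(z)$ is a sum of $e$ products, then so is the image of $z$ in every $F_n$, and by compactness so is $z$. Hence $\iota(\zz)$ is independent. Lift $\iota$ to $\widetilde N$. The image of $\zz$ in $\widetilde N$ is independent, so it is flexible by Lemma \ref{standard case}. Therefore $\zz$ is weakly flexible, and we finish by Lemma \ref{weak}.\epf

\section{Examples of groups attaining the bound}

In this section, we prove Theorems \ref{B} and \ref{C}(ii). Fix a countable ordinal $\rho=\omega^{\alpha_k}n_k+\dots+\omega^{\alpha_1}n_1$ in Cantor normal form, and keep the notation of Section 3. We will construct an algebra $M$ in which each $M^s$ of degree $i$ has rank at most $\omega^{\alpha_i}$. It is a projective Fra\"\i ss\'e limit in the spirit of \cite{is}. To adjust the ranks, we add a well-ordered chain of closed subgroups, as in \cite[Theorem 3.4]{kw}.

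Put $\vartheta_1=1$, and $\vartheta_i=\omega^{\alpha_{i-1}+1}$ for $i>1$. Put $\lambda_i=0$ if $\vartheta_i=\omega^{\alpha_i}$, and $\lambda_i=\omega^{\alpha_i}$ otherwise. Thus
$$\vartheta_i+\lambda_i=\max(\vartheta_i,\lambda_i)=\omega^{\alpha_i}.$$

\defn
A {\em filtered algebra} is an algebra $A$ with an increasing chain of ideals $A(\xi)$, $\xi<\omega_1$, such that $A^2\subseteq A(0)$ and $A_i\subseteq A(\lambda_i)$ for all $i$. The {\em level} of $x$ is the least $\xi$ with $x\in A(\xi)$. If $A$ is finite, we require that every level be $0$ or a successor. A homomorphism $A\to F$ is {\em filtered} if it maps each $A(\xi)$ into $F(\xi)$. A homomorphism $\pi:A\to F$ of finite filtered algebras is a {\em cover} if $\pi[A(\xi)]=F(\xi)$ for all $\xi$, and $\ker(\pi)\cap A(0)$ is standard.
\edefn

Covers are closed under composition, because an extension of a standard algebra by a standard algebra is standard. They are also closed under pullback along filtered homomorphisms, where fiber products are filtered coordinatewise. There are countably many finite filtered algebras up to isomorphism. So, taking successive fiber products as in Lemma \ref{hull}, we obtain a sequence of covers $0=F_0\leftarrow F_1\leftarrow\cdots$ with the following property: for each cover $A\to F_n$ there are $m>n$ and a cover $F_m\to A$ whose composition with it is the bonding map. Put
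$$M=\varprojlim F_n,\qquad M(\xi)=\varprojlim F_n(\xi).$$
Let $G$ be the group of topological automorphisms of the algebra $M$ which map each $M(\xi)$ onto itself. It is Polish in the compact-open topology, and the additive group of $M$ is a compact $G$-group.

Call $M\to F$ {\em regular} if it is a projection $M\to F_n$ followed by a cover. By pulling back to $F_n$, we see that a regular map lifts along any cover to a regular map. Moreover, $M$ is projective. Indeed, the pullback to $F_n$ of a strong surjection is a cover, if we filter it by the preimages of the ideals $F_n(\xi)$.

Put $M({<}\xi)=\bigcup_{\eta<\xi}M(\eta)$ for $\xi>0$, and $M({<}0)=M^2$. A finite tuple of homogeneous elements is {\em basic} if, for all $s$ and $\xi$, its entries of shape $s$ and level $\xi$ are $\KK_s$-linearly independent modulo $M({<}\xi)$. Then a non-trivial linear combination of entries of one shape does not lie in $M({<}\xi)$, where $\xi$ is the largest level involved. In particular, basic tuples are independent.

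\begin{lemma}\label{extension}
Let $\zz=(z_r)$ be basic, where $z_r$ has shape $s_r$ and level $\xi_r$. Let $\varphi:M\to F$ be regular and $\pi:A\to F$ a cover. Let $z_r'\in A(\xi_r)$ have shape $s_r$ and satisfy $\pi(z_r')=\varphi(z_r)$. Then there is a regular $\varphi':M\to A$ with $\pi\varphi'=\varphi$ and $\varphi'(z_r)=z_r'$ for all $r$.
\end{lemma}
\pf Put $K=\ker(\pi)$ and $K(\xi)=K\cap A(\xi)$. Choose a regular lift $\varphi_0:M\to A$ of $\varphi$, and put $e_r=z_r'-\varphi_0(z_r)\in K(\xi_r)$.

First we correct the values modulo $K(0)$. Suppose that $\xi_r>0$. As $A$ is finite, there is $\eta<\xi_r$ with $e_r\in K(\eta+1)$. Since $\zz$ is basic and $M(\eta)$ is closed, there is a continuous $\KK_{s_r}$-linear functional $h_r$ on $M^{s_r}$ such that $h_r(z_r)=1$, and $h_r$ vanishes on $M(\eta)^{s_r}$ and on the other entries of shape $s_r$. The maps $x\mapsto h_r(x)e_r$ add up to a linear map $\delta:M\to K$ which respects the bigrading, the involution and the filtration, and which vanishes on $M(0)\supseteq M^2$. Since $AK\subseteq K(0)$, the map $\varphi_0+\delta$ induces a homomorphism $M\to A/K(0)$. It sends each $z_r$ to $z_r'+K(0)$.

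The surjection $A\to A/K(0)$ is strong. By Proposition \ref{flexible}, this homomorphism lifts to $\varphi_1:M\to A$ with $\varphi_1(z_r)=z_r'$. Then $\pi\varphi_1=\varphi$. Moreover, $\varphi_1$ is filtered, as $K(0)\subseteq A(\xi)$ for all $\xi$.

It remains to make the lift regular. Choose $n$ so large that $\varphi$ factors through a cover $F_n\to F$ and $\varphi_1$ through a filtered homomorphism $F_n\to A$. Take a cube $\Omega$ for which Lemma \ref{cube}(ii) applies to tuples of the length of $\zz$, and filter $A[K,\Omega]$ pointwise. Its part of level $0$ is $A(0)[K(0),\Omega]$. So, by Lemma \ref{cube}(i), the map $f\mapsto f(0)$ is a cover onto $A$, and for $\sigma\ne0$ the map $f\mapsto(f(0),f(\sigma))$ is a cover onto $A\times_FA$. Put $D=F_n\times_AA[K,\Omega]$, using evaluation at $0$. By pullback, $D\to F_n$ is a cover, and for $\sigma\ne0$ so are both maps in
$$D\longrightarrow F_n\times_FA\longrightarrow A,\qquad(x,f)\longmapsto(x,f(\sigma))\longmapsto f(\sigma).$$
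Lift $M\to F_n$ to a regular map $M\to D$. Choose $\sigma\ne0$ such that $f(\sigma)=f(0)$ holds for the images of all the $z_r$. The resulting composition $M\to D\to A$ is as required.\epf

\begin{proposition}[Description of orbits]\label{orbits}
Two basic tuples whose corresponding entries have the same shapes and levels lie in one $G$-orbit. The structure $(M,G)$ is small.
\end{proposition}
\pf Let $\zz$ and $\ww$ be such tuples. We construct covers $0=A^{(0)}\leftarrow A^{(1)}\leftarrow\cdots$ and two compatible sequences of regular maps $\varphi_j,\psi_j:M\to A^{(j)}$ with $\varphi_j(\zz)=\psi_j(\ww)$. For even $j$, factor $\varphi_j$ through a cover $F_n\to A^{(j)}$ with $n>j$. Let $A^{(j+1)}=F_n$, let $\varphi_{j+1}$ be the projection, and obtain $\psi_{j+1}$ from Lemma \ref{extension}. For odd $j$, exchange the roles of the two sides. The limit maps $\varphi,\psi:M\to\varprojlim A^{(j)}$ are injective, and by compactness both map $M(\xi)$ onto $\varprojlim A^{(j)}(\xi)$ for each $\xi$. So $\psi^{-1}\varphi\in G$, and it maps $\zz$ to $\ww$.

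For all $s$ and $\xi$, choose a basis of $M(\xi)^s$ modulo $M({<}\xi)$. Together these bases generate $M$. Hence every finite tuple is given by polynomials in a basic tuple and its conjugates. Its orbit is determined by these polynomials, the shapes and the levels. There are countably many such data.\epf

\begin{lemma}\label{upper}
If $s$ has degree $i$, $\xi\leq\lambda_i$ and $z\in M(\xi)^s$, then $\NM(z)\leq\vartheta_i+\xi$. Hence $\NM(M^s)\leq\omega^{\alpha_i}$, and $(M,G)$ is $nm$-stable.
\end{lemma}
\pf We use induction on $i$ and, for fixed $i$, on $\xi$. Every element of $M({<}\xi)^s$ has rank less than $\vartheta_i+\xi$. For $\xi>0$, this is the induction hypothesis. For $\xi=0$ and $i=1$, the element is $0$. For $\xi=0$ and $i>1$, it is definable over finitely many homogeneous elements of lower degree. These have rank at most $\omega^{\alpha_{i-1}}$, and Fact \ref{calculus}(iii) applies.

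Suppose that $\NM(z)>\vartheta_i+\xi$. Then $z\notin M({<}\xi)$. Choose a finite set $Y$ with $z\nmdep Y$ and $\NM(z/Y)\geq\vartheta_i+\xi$. Choose a basic tuple $\bb$ which generates a subalgebra containing $Y$. Conjugating $\bb$ over $Y$, we can assume that $z\nmind_Y\bb$. Then $z\nmdep\bb$ and $\NM(z/\bb)\geq\vartheta_i+\xi$. Take also $z'\in o(z)$ with $z'\nmind\bb$, so that $\NM(z'/\bb)\geq\vartheta_i+\xi$.

If $(\bb,z)$ were not basic, then $z$ would differ from an element of $M({<}\xi)^s$ by a linear combination of entries of $\bb$. This would give $\NM(z/\bb)<\vartheta_i+\xi$. So $(\bb,z)$ is basic, and likewise $(\bb,z')$. By Proposition \ref{orbits}, they lie in one orbit. This contradicts the invariance of $\nmind$.\epf

\begin{lemma}\label{lower}
For $i=1,\dots,k$, let $s_i$ be a shape of degree $i$. Assume that for each $i>1$ there is a continuous, $G$-equivariant, bi-additive map $M^{s_1}\times M^{s_{i-1}}\to M^{s_i}$ which is not virtually trivial. Then $\NM(M^{s_i})=\omega^{\alpha_i}$ for all $i$, and $\prod_i(M^{s_i})^{n_i}$ has rank $\rho$.
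\end{lemma}
\pf Let $\xi<\lambda_i$. Consider a finite algebra with zero multiplication, generated in shape $s_i$, whose non-zero elements all have level $\xi+1$. Its map to $0$ is a cover, so it is the image of a regular map. It can be arbitrarily large, so $M(\xi)^{s_i}$ has infinite index in $M(\xi+1)^{s_i}$. By Fact \ref{sections}(iii) and induction on $\xi$, we get $\NM(M^{s_i})\geq\lambda_i$. The same argument in degree $1$ and level $0$ shows that $M^{s_1}$ is infinite, so $\NM(M^{s_1})\geq\vartheta_1$. By Lemma \ref{upper}, $\NM(M^{s_1})=\omega^{\alpha_1}$.

Let $i>1$, and assume that $\NM(M^{s_{i-1}})=\omega^{\alpha_{i-1}}$. Then $M^{s_{i-1}}$ is $\alpha_{i-1}$-connected. Proposition \ref{bilinear}, applied in $(M,G)$, gives $\NM(M^{s_i})\geq\omega^{\alpha_{i-1}+1}=\vartheta_i$. So $\NM(M^{s_i})=\omega^{\alpha_i}$, again by Lemma \ref{upper}.

The rank of the product follows from Fact \ref{sections}(ii), applied in a finite power of $M$. If the factors are listed by decreasing rank, the ordinal sum and the natural sum both equal $\rho$.\epf

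\noindent{\em Proof of Theorem \ref{B}.} Let $L=L_1\oplus\dots\oplus L_k$, where
$$L_1=M_{1,0},\qquad L_2=\{y\in M_{1,1}:\bar y=-y\},\qquad L_i=M_{i-1,1}\quad(i\geq3).$$
Each $L_i$ is of the form $M^{s_i}$ with $s_i$ of degree $i$, up to multiplication by a scalar when $i=2$. For $v,w\in L_1$ and $y,y'\in L_2\oplus\dots\oplus L_k$ put
$$[v,w]=v\bar w-w\bar v,\qquad[v,y]=-[y,v]=vy,\qquad[y,y']=0.$$
This makes $L$ a graded Lie algebra over $\FF_p$. Indeed, for $u,v,w\in L_1$ the Jacobi identity reads
$$u(v\bar w-w\bar v)+v(w\bar u-u\bar w)+w(u\bar v-v\bar u)=0.$$
For $u,v\in L_1$ and $y$ as above it reads $uvy-vuy=0$, and the remaining cases are trivial.

As $L_1$ is infinite, every neighborhood of $0$ in $L_1$ contains $\FF_q$-linearly independent elements $v,w$. Put $c_1=w$, and
$$c_i=[v,c_{i-1}]=v^{i-2}(v\bar w-w\bar v)\qquad(2\leq i\leq k).$$
By Proposition \ref{flexible}, some homomorphism $M\to P_2$ maps $(v,w)$ to $(u_1,u_2)$. So all the $c_i$ are non-zero. They tend to $0$ with $v$ and $w$. Hence none of the brackets $L_1\times L_{i-1}\to L_i$ is virtually trivial.

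Let $H$ be the Lie algebra $L\times\prod_iL_i^{n_i-1}$, with the additional factors abelian. By Lemma \ref{lower}, it has rank $\rho$. It is nilpotent of class $k<p$. So the Baker--Campbell--Hausdorff formula makes it a group of exponent $p$ and class $k$, in which commutators of weight $k$ equal the corresponding Lie brackets (this is the Lazard correspondence, see \cite[Chapters 9 and 10]{kh}). The group law is continuous and $G$-equivariant. By Fact \ref{restriction}, $(H,G/G_H)$ is a small compact $G/G_H$-group of rank $\rho$.

Every open subgroup of $H$ contains a pair $v,w$ as above, and $c_k\ne0$. So it has class exactly $k$. Finally, a subgroup of finite index has the same class as its closure, which is open.\epf

\noindent{\em Proof of Theorem \ref{C}(ii).} Let $R_0=M_{1,0}\oplus\dots\oplus M_{k,0}$, a closed, $G$-invariant subring of $M$. Any non-zero $v\in M_{1,0}$ can be mapped to $u_1\in P_1$, by Proposition \ref{flexible}. So $v^k\ne0$. Hence none of the products $M_{1,0}\times M_{i-1,0}\to M_{i,0}$ is virtually trivial. Let $R=R_0\times\prod_iM_{i,0}^{n_i-1}$, with zero multiplication on the additional factors. By Lemma \ref{lower} and Fact \ref{restriction}, $(R,G/G_R)$ is small and has rank $\rho$. An ideal $I$ of finite index contains a non-zero $v\in M_{1,0}$, so $I^k\ne0$.\epf

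\end{document}
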